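# A near-quadratic algorithm for the largest empty convex polygon problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *hole* of a planar point set is a convex polygon with vertices in the set and no point of the set inside. Avis and Rappaport showed in 1985 how to find a hole with the most vertices in $O(n^3)$ time, and later algorithms have the same worst-case bound. We give a deterministic $O(n^2\log^2 n)$-time algorithm, and an $O(n^2\log^4 n)$-time algorithm for a hole of maximum area. We also show that the exponent 2 is optimal for the first problem unless the $k$-Cycle Hypothesis fails. Our algorithms use *significant pairs*, named after those introduced by Duraj for the longest common increasing subsequence problem. The classical dynamic program has a quadratic number of states for each choice of the lowest vertex, and we prove that $O(n\log n)$ states can do the work of all of them.

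## 1 Introduction

The Largest Empty Convex Polygon problem is stated as follows: given a set $P$ of $n$ points in the plane, no three on a line, find a convex polygon with vertices in $P$, no point of $P$ in its interior, and as many vertices as possible. Such empty polygons are called *holes*. They have long been studied in connection with the Erdős–Szekeres theorem. In particular, Horton [16] constructed arbitrarily large sets in which no hole has seven vertices.

Without the emptiness condition, the problem was solved in $O(n^3)$ time by Chvátal and Klincsek [9]. Avis and Rappaport [6] obtained the same bound for holes, and Edelsbrunner and Guibas [12] reduced the space to linear. The algorithm of Dobkin, Edelsbrunner and Overmars [10] runs in time proportional to the number of empty triangles, which can still be $\binom n3$. Eppstein, Overmars, Rote and Woeginger [14] gave cubic dynamic programs for area and other objectives. In three dimensions the problem is NP-hard, as shown by Knauer and Werner [18], who list [10] as the fastest algorithm in the plane. To our knowledge, no subcubic worst-case bound has been published. This leaves the question: *what is the right exponent for finding a largest hole?*

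A similar obstacle arose for the Longest Common Increasing Subsequence problem (LCIS), whose dynamic program runs over up to $n^2$ matching pairs of symbols. Duraj [11] singled out *significant* pairs, which can stand in for all the others. He bounded their number by an argument over dyadic scales, and built an algorithm that profits from the bound. This gave the first $o(n^2)$-time algorithm for LCIS, later improved by tabulation [2].

We also single out a few pairs for holes, where this saves almost a factor of $n$. The result is an $O(n^2\log^2 n)$-time algorithm, which also handles real weights on the vertices and, with two more logarithmic factors, the area. We take the term *significant* and the aim of keeping few states from [11], but not its lemmas: our pairs are pairs of mutually visible points, and their significance is decided by geometry. Two known facts about visibility are close to our argument. Lemma 12 is a version, for rays, of the "order claim" for terrains [7]. Agarwal, Alon, Aronov and Suri [1] showed that the visibility graph of a simple polygon has a near-linear description by bicliques. Such a description does not by itself say which edge may follow which in a convex polygon, and this is what the significant pairs provide.

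We complement the algorithm with a conditional lower bound. The *$k$-Cycle Hypothesis* [5, 19] states that for every $\varepsilon>0$ there is a $k$ such that directed cycles of length $k$ cannot be detected in $O(m^{2-\varepsilon})$ time in graphs with $m$ edges. (For comparison, the classical algorithm [4] takes $O(m^{2-1/\lceil k/2\rceil})$ time.) We prove that an $O(n^{2-\varepsilon})$-time algorithm for the largest hole would refute this hypothesis. Under it, the answer to our question is therefore 2.

## 2 Basic notions and paper outline

Our algorithms work in the real RAM and use only arithmetic operations and comparisons. Logarithms are binary. We are given a weight $\omega(p)\in\mathbb R$ for every $p\in P$, and a number $\lambda\in\mathbb R$. The *score* of a hole is the total weight of its vertices plus $\lambda$ times its area. Thus $\omega\equiv1,\lambda=0$ counts vertices, while $\omega\equiv 0,\lambda=1$ measures area.

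We may assume that the points have distinct $y$-coordinates. If they do not, we apply the shear $(x,y)\mapsto(x,y+\gamma x)$, with $\gamma$ larger than the absolute value of every finite slope determined by $P$. This takes $O(n^2)$ time and preserves holes and areas.

As in [6, 10], we try every point as the lowest vertex. For a fixed lowest vertex the problem has a convenient form.

**Definition 1 (Terrain, visible pair).** A *terrain* is a sequence of points $v_i=(x_i,y_i)$, $1\le i\le n$, with $x_1<\dots<x_n$ and no three on a line. For $q<r$ we write $\operatorname{sl}(q,r)$ for the slope of $v_qv_r$. The pair $(q,r)$ is *visible* if every $v_s$ with $q<s<r$ lies below the segment $v_qv_r$.

**Definition 2 (Turn, chain).** A *turn* is a triple $o<q<r$ such that $(o,q)$ and $(q,r)$ are visible and $\operatorname{sl}(o,q)<\operatorname{sl}(q,r)$. A *chain* is a sequence $q_1<\dots<q_k$, with $k\ge2$, in which every two consecutive elements are visible and every three consecutive elements form a turn.

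Fix $p\in P$ and move it to the origin. Map every point $(X,Y)\in P$ with $Y>0$ to $(-X/Y,\,1/Y)$, and sort the images by their first coordinate. We identify each of these points with its index in the sorted order.

**Lemma 3.** The images form a terrain. A sequence $(q_1,\dots,q_k)$ is a chain in it if and only if $p,q_1,\dots,q_k$ are, in counterclockwise order, the vertices of a hole with lowest vertex $p$.

*Proof.* The triple $(p,q,r)$ is counterclockwise exactly when $-X_q/Y_q<-X_r/Y_r$, that is, when $q<r$. The map also preserves the orientation of every triple: the row $(-X/Y,1/Y,1)$ is a positive multiple of $(-X,1,Y)$, and the determinant with rows $(-X,1,Y)$ equals the one with rows $(X,Y,1)$. Hence the images form a terrain. Moreover, for $q<r$, a point $s$ is inside the triangle $pqr$ if and only if $q<s<r$ and $v_s$ is above $v_qv_r$. So $(q,r)$ is visible exactly when this triangle is empty.

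For $q_1<\dots<q_k$, the polygon $p,q_1,\dots,q_k$ is simple, is the union of the triangles $pq_iq_{i+1}$, and turns left at $p$, $q_1$ and $q_k$. It turns left at the other vertices exactly when the slopes increase. It is empty exactly when all the triangles are. Finally, every hole with lowest vertex $p$ lists its other vertices in increasing order. ∎

Let $A(q,r)=\frac12(X_qY_r-Y_qX_r)$ be the area of the triangle $pqr$, in the original coordinates. The *value* of a chain is
$$\sum_{i=1}^{k}\omega(q_i)+\lambda\sum_{i=1}^{k-1}A(q_i,q_{i+1}).$$
It differs from the score of the corresponding hole by $\omega(p)$.

A terrain may have $\binom n2$ visible pairs. We keep only those which are highest within some dyadic window.

**Definition 4 (Significant pair).** Let $1\le i\le n$ and $0\le j\le\log n$.

1. Let $\mu$ be the smallest multiple of $2^j$ greater than $i$. If $\mu\le n$, we call $(i,\mu]$ a *right window* of $i$. Its *top* is the index $s\in(i,\mu]$ maximizing $\operatorname{sl}(i,s)$.
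2. Let $\mu$ be the largest multiple of $2^j$ smaller than $i$. If $\mu\ge1$, we call $[\mu,i)$ a *left window* of $i$. Its *top* is the index $s\in[\mu,i)$ minimizing $\operatorname{sl}(s,i)$.

A pair is *significant* if one of its elements is the top of a window of the other.

For example, if $v_i=(i,i^2)$, then all pairs are visible, but the top of every window is its far end $\mu$. In any terrain the pairs $(i,i+1)$ are significant, as the choice $j=0$ shows.

The upper bound consists of two theorems. One says that the significant pairs are few and yet account for every turn. The other turns this into an algorithm.

**Theorem 5.** A terrain of $n$ points has at most $2n(\log n+1)$ significant pairs. For every turn $(o,q,r)$, some significant pair containing $q$ has its slope in the closed interval $[\operatorname{sl}(o,q),\operatorname{sl}(q,r)]$.

**Theorem 6.** A chain of maximum value can be found deterministically in $O(n\log^4 n)$ time. If $\lambda=0$, then $O(n\log^2 n)$ time and $O(n\log n)$ space suffice.

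Applying Lemma 3 and Theorem 6 to each $p\in P$, we obtain:

**Corollary 7.** A hole with the most vertices, or with the largest total vertex weight, can be found in $O(n^2\log^2n)$ time and $O(n\log n)$ space. A hole of maximum area can be found in $O(n^2\log^4n)$ time.

The lower bound is the following reduction.

**Theorem 8.** Let $0<\varepsilon\le1$. Suppose that a hole with the most vertices can be found in $O(n^{2-\varepsilon})$ time among $n$ points, no three on a line, whose coordinates are integers of $O(\log^2 n)$ bits. Then for every fixed $k\ge3$, directed $k$-cycles in $m$-edge graphs can be detected in $O(m^{2-\varepsilon/2})$ time, in the same model of computation.

Section 3 proves Theorem 5 and describes chains in terms of significant pairs. Section 4 proves Theorem 6, and Section 5 proves Theorem 8.

## 3 Significant pairs

### 3.1 The idea

The classical dynamic program keeps one value for each visible pair $(o,q)$, because it must remember the last edge of a chain. It uses that edge only to check that the next edge $(q,r)$ is steeper. Any line through $v_q$ with a slope between the two would certify this equally well. We therefore look for a small set of lines that contains a certificate for every turn.

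Consider a turn $(o,q,r)$ and extend the edge $(o,q)$ to the right. If the extension stays above the terrain up to a suitable dyadic position, then $q$ is the highest point that $o$ sees before that position. This happens for only one $q$ per scale. Otherwise the extension is blocked, and the highest obstacle seen from $q$ gives a certificate. Again there is only one per scale.

Once we have few lines, we still need to know which of them can follow which. We will see that this depends only on where the lines run into the terrain. The remaining problem is then one about intervals of integers.

### 3.2 Certifying the turns

For indices $a,b$ with $b-a\ge2$, let the *middle* of $a$ and $b$ be the integer strictly between them that is divisible by the highest power of two.

**Remark 9.** Let $\mu$ be the middle of $a$ and $b$. Then $(i,\mu]$ is a right window of $i$ whenever $a\le i<\mu$, and $[\mu,i)$ is a left window of $i$ whenever $\mu<i\le b$.

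Indeed, let $2^j$ be that highest power. Among two consecutive multiples of $2^j$, one is divisible by $2^{j+1}$. So $\mu$ is the only multiple of $2^j$ strictly between $a$ and $b$.

*Proof of Theorem 5.* Each index has at most $2(\log n+1)$ windows, which gives the count.

Let $(o,q,r)$ be a turn, and let $\mu$ be the middle of $o$ and $r$. Suppose first that $q\le\mu$, and let $s$ be the top of the right window $(o,\mu]$ of $o$. If $s=q$, then $(o,q)$ is significant and we are done.

Otherwise $s>q$, since visibility of $(o,q)$ gives $\operatorname{sl}(o,i)<\operatorname{sl}(o,q)$ for all $o<i<q$. The point $v_s$ lies above the line $v_ov_q$, so $\operatorname{sl}(q,s)>\operatorname{sl}(o,q)$. As $q<s\le\mu$, the interval $(q,\mu]$ is a right window of $q$. Let $s'$ be its top. Then $(q,s')$ is significant, and
$$\operatorname{sl}(o,q)<\operatorname{sl}(q,s)\le\operatorname{sl}(q,s')<\operatorname{sl}(q,r).$$
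The last inequality holds because $q<s'<r$ and $(q,r)$ is visible.

The case $q\ge\mu$ is the mirror image, with left windows in place of right ones. ∎

### 3.3 Tangents and links

Let $\delta>0$ be smaller than half the difference between any two distinct slopes $\operatorname{sl}(\cdot,\cdot)$. We use $\delta$ only symbolically.

**Definition 10 (Tangent).** If $q$ belongs to a significant pair of slope $\sigma$, then $(q,\sigma-\delta)$ and $(q,\sigma+\delta)$ are *tangents* at $q$. We identify a tangent $(q,\theta)$ with the line through $v_q$ of slope $\theta$.

Its *right reach* $R(q,\theta)$ is the smallest index $i>q$ with $v_i$ above this line, or $n+1$ if there is none. Its *left reach* $L(q,\theta)$ is the largest index $i<q$ with $v_i$ above this line, or $0$ if there is none.

There are $O(n\log n)$ tangents, and none passes through a second point of the terrain.

**Definition 11 (Link).** A tangent $(q,\alpha)$ is *linked* to a tangent $(r,\beta)$ if
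$$q\;\le\;L(r,\beta)\;<\;R(q,\alpha)\;\le\;r.$$

The next two lemmas show that links describe the visible pairs faithfully.

**Lemma 12.** If $(q,\alpha)$ is linked to $(r,\beta)$, then $(q,r)$ is visible and $\alpha<\operatorname{sl}(q,r)<\beta$.

*Proof.* Let $t=L(r,\beta)$ and $h=R(q,\alpha)$. Let $f$ and $g$ be the linear functions whose graphs are the tangents $(q,\alpha)$ and $(r,\beta)$, respectively. By the definition of the reaches, $y_i\le f(x_i)$ for $i\in[q,h)$, and $y_i\le g(x_i)$ for $i\in(t,r]$. Since $t\in[q,h)$ and $h\in(t,r]$, we get
$$g(x_t)<y_t\le f(x_t),\qquad f(x_h)<y_h\le g(x_h).$$
So the linear function $g-f$ is negative at $x_t$ and positive at $x_h>x_t$. It is therefore negative at $x_q$ and positive at $x_r$.

This means that $v_q$ is strictly above $g$ and $v_r$ is strictly above $f$, which gives $\alpha<\operatorname{sl}(q,r)<\beta$. It also means that the open segment $v_qv_r$ is strictly above both lines. Every index between $q$ and $r$ belongs to $[q,h)$ or to $(t,r]$, so its point is below the segment. ∎

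**Lemma 13.** For every visible pair $(q,r)$ there are tangents $(q,\alpha_0)$ and $(r,\beta_0)$, with $\alpha_0<\operatorname{sl}(q,r)<\beta_0$, which have the following property. Any tangent $(q,\alpha)$ with $\alpha_0\le\alpha<\operatorname{sl}(q,r)$ is linked to any tangent $(r,\beta)$ with $\operatorname{sl}(q,r)<\beta\le\beta_0$.

*Proof.* The inequalities $\alpha<\operatorname{sl}(q,r)<\beta$ already give $R(q,\alpha)\le r$ and $L(r,\beta)\ge q$. It remains to ensure $L(r,\beta)<R(q,\alpha)$.

If $r=q+1$, the two reaches equal $q$ and $r$. The pair is then significant, and we take $\alpha_0=\operatorname{sl}(q,r)-\delta$ and $\beta_0=\operatorname{sl}(q,r)+\delta$.

Otherwise let $\mu$ be the middle of $q$ and $r$. Let $s$ be the top of the window $(q,\mu]$ of $q$, and let $s'$ be the top of the window $[\mu,r)$ of $r$. Put
$$\alpha_0=\operatorname{sl}(q,s)+\delta,\qquad\beta_0=\operatorname{sl}(s',r)-\delta.$$
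Visibility of $(q,r)$ gives $\alpha_0<\operatorname{sl}(q,r)<\beta_0$. If $\alpha\ge\alpha_0$, all points of $(q,\mu]$ lie below $(q,\alpha)$, so $R(q,\alpha)>\mu$. In the same way, $\beta\le\beta_0$ gives $L(r,\beta)<\mu$. ∎

**Definition 14 (Walk).** A *walk* along $q_1<\dots<q_k$, with $k\ge 2$, is a choice of tangents $(q_i,\alpha_i)$ for $i<k$ and $(q_i,\beta_i)$ for $i>1$, such that:

1. $(q_i,\alpha_i)$ is linked to $(q_{i+1},\beta_{i+1})$ for $1\le i<k$;
2. $\beta_i\le\alpha_i$ for $1<i<k$.

We call $\beta_k$ the *final slope* of the walk.

**Lemma 15.** A sequence $q_1<\dots<q_k$ is a chain if and only if there is a walk along it.

*Proof.* Given a walk, Lemma 12 shows that consecutive elements are visible and that
$$\operatorname{sl}(q_{i-1},q_i)<\beta_i\le\alpha_i<\operatorname{sl}(q_i,q_{i+1})\qquad(1<i<k).$$
So the sequence is a chain.

Conversely, take a chain. For $1<i<k$, Theorem 5 gives a significant pair containing $q_i$ whose slope $\sigma$ lies in $[\operatorname{sl}(q_{i-1},q_i),\operatorname{sl}(q_i,q_{i+1})]$. One of the numbers $\sigma\pm\delta$ lies strictly inside this interval; call it $\theta_i$.

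Let $(q_i,\alpha_i^0)$ and $(q_{i+1},\beta^0_{i+1})$ be the tangents given by Lemma 13 for the pair $(q_i,q_{i+1})$. Set $\alpha_1=\alpha_1^0$ and $\beta_k=\beta_k^0$, and for $1<i<k$ set
$$\alpha_i=\max(\theta_i,\alpha_i^0),\qquad\beta_i=\min(\theta_i,\beta_i^0).$$
These are slopes of tangents at $q_i$. Condition 2 is immediate, and condition 1 follows from Lemma 13. ∎

## 4 The algorithm

We begin by listing the tangents. This needs only standard convex hull techniques, and we give the details in Appendix A.

**Lemma 16.** All tangents, sorted by slope and together with their reaches, can be computed in $O(n\log^2n)$ time and $O(n\log n)$ space.

The main part of the algorithm uses a data structure $D$ with two operations:

- $\mathrm{Insert}(I,q,f)$ stores a *record* consisting of an interval $I\subseteq[1,n]$, an index $q$ and a number $f$.
- $\mathrm{Query}(t,r)$ returns the maximum of $f+\lambda A(q,r)$ over the records whose interval contains $t$, or $-\infty$ if there are none.

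We implement $D$ as a segment tree over $[1,n]$. A record is stored in the $O(\log n)$ nodes that partition its interval. A query inspects the $O(\log n)$ nodes on the path from the root to $t$.

If $\lambda=0$, each node keeps only its best record, and both operations take $O(\log n)$ time.

If $\lambda\ne0$, each record defines an affine function $f+\lambda A(q,r)$ of the two coordinates $(X_r,Y_r)$, and a node must evaluate the maximum of its functions. For a static set of $N$ such functions this takes $O(\log N)$ time after $O(N\log N)$ preprocessing, using a three-dimensional convex hull [20] and planar point location [17]. The logarithmic method [8] adds insertions, with $O(\log^2N)$ amortized time per operation. Here $N=O(n\log n)$, so both operations on $D$ take $O(\log^3n)$ amortized time.

The algorithm sweeps the terrain from left to right. A tangent enters $D$ when the sweep arrives at its right reach.

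**Algorithm 1.** Best chain by significant pairs

```
 1  compute all tangents and their reaches
 2  D ← empty;  best ← −∞
 3  for r = 1, …, n:
 4      for every tangent (q, α) with R(q, α) = r:
 5          Insert([q, r−1], q, F(q, α))
 6      g ← −∞
 7      for every tangent (r, β), in increasing order of β:
 8          g ← max(g, ω(r) + Query(L(r, β), r))
 9          F(r, β) ← max(g, ω(r))
10      best ← max(best, g)
11  return best
```

By the value of a walk we mean the value of its chain.

**Lemma 17.** After line 8 is executed for $(r,\beta)$, the variable $g$ equals the maximum value of a walk that ends at $r$ with final slope at most $\beta$ (or $-\infty$ if there is no such walk).

*Proof.* We use induction on $r$. Line 5 uses only values with $q<r$, which are already computed.

When line 8 is executed, $D$ holds a record for each tangent $(q,\alpha)$ with $R(q,\alpha)\le r$. The interval of this record contains $L(r,\beta)$ exactly when $q\le L(r,\beta)<R(q,\alpha)$. So the query ranges over precisely the tangents linked to $(r,\beta)$.

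Consider the walks whose last link goes from $(q,\alpha)$ to $(r,\beta)$. Such a walk either starts at $q$, or extends a walk that ends at $q$ with final slope at most $\alpha$. Conversely, each of these options gives a walk. By induction and line 9, the best of them has value
$$F(q,\alpha)+\lambda A(q,r)+\omega(r).$$
Hence $\omega(r)+\mathrm{Query}(L(r,\beta),r)$ is the best value of a walk ending at $r$ with final slope exactly $\beta$. The variable $g$ is the running maximum of these values. ∎

*Proof of Theorem 6.* By Lemmas 17 and 15, the algorithm returns the maximum value of a chain. The chain itself can be recovered by remembering which record attained each maximum.

Each of the $O(n\log n)$ tangents causes at most one insertion and one query. Together with Lemma 16, this gives $O(n\log^2n)$ time and $O(n\log n)$ space for $\lambda=0$, and $O(n\log^4n)$ time in general. ∎

## 5 The lower bound

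### 5.1 The idea

Whether two tangents are linked is decided by two comparisons, one imposed by each tangent. We show that a cyclic sequence of such comparisons can already express the $k$-cycle problem, if we allow small weights.

We then realize the comparisons geometrically. Each layer of the construction becomes a short, flat *wall* near a vertex of a fixed convex polygon. Each element of the layer becomes a tiny corner on its wall, with two arms made of many points. One arm is aimed at a threshold on the previous wall, and the other at a threshold on the next wall. A large hole has to use a complete corner on every wall, and convexity then enforces the comparisons. To rule out unintended large holes, we shape the walls as in Horton's construction [16].

### 5.2 From cycles to tours

Let $G$ be a directed graph with $m$ edges and, without loss of generality, no parallel edges and at most $2m$ vertices. Color-coding [3] gives, deterministically and in near-linear time for fixed $k$, a family of $O(\log m)$ colorings of the vertices with colors $0,\dots,k-1$. Every $k$-cycle is colored $0,1,\dots,k-1$, in this order, by at least one of them.

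We treat each coloring separately. Let $E_c$ be the set of edges from color $c$ to color $c+1\bmod k$. We look for a *colorful cycle*, that is, edges $e_c\in E_c$ such that the head of each is the tail of the next, cyclically.

Fix an odd integer $s$, and put $B=\lceil(2m)^{1/s}\rceil$ and $K=k(s+1)$. Note that $K$ is even and $K\ge6$. Name the vertices by $s$-digit numbers in base $B$. The *label* of an edge consists of the digits of its tail followed by the digits of its head.

We create $K$ *layers*, numbered modulo $K$. For $\ell=c(s+1)+g$ with $0\le g\le s$, layer $\ell$ has one *node* for each edge of $E_c$. The *key* of the node is the label of its edge, rotated left by $g$ digits. Put $\tau_\ell=(-1)^\ell$, and order layer $\ell$ by increasing $\tau_\ell\cdot\mathrm{key}$.

For a node $x$ of layer $\ell$ and a node $y$ of layer $\ell+1$, we define two relations.

- **If $g<s$:** $y\in\mathrm{Out}(x)$ when $y$ is not before the node of $x$'s edge in layer $\ell+1$. Likewise, $x\in\mathrm{In}(y)$ when $x$ is not after the node of $y$'s edge in layer $\ell$.
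- **If $g=s$:** $y\in\mathrm{Out}(x)$ when $\tau_{\ell+1}\,\mathrm{tail}(y)\ge\tau_{\ell+1}\,\mathrm{head}(x)$. Likewise, $x\in\mathrm{In}(y)$ when $\tau_\ell\,\mathrm{head}(x)\le\tau_\ell\,\mathrm{tail}(y)$.

In the second case, the key of $x$ begins with its head and the key of $y$ begins with its tail. So in both cases $\mathrm{Out}(x)$ is a suffix of layer $\ell+1$, and $\mathrm{In}(y)$ is a prefix of layer $\ell$. Either may be empty.

Let $\mathrm{first}(x)$ and $\mathrm{last}(x)$ be the first and last digits of the key of $x$. With brackets denoting indicators, give $x$ the weight
$$w(x)=2B+[g<s]\,\tau_\ell\,\mathrm{first}(x)+[g>0]\,\tau_\ell\,\mathrm{last}(x)\;\in\;[0,4B].$$
A *tour* is a choice of one node $z_\ell$ in each layer such that $z_{\ell+1}\in\mathrm{Out}(z_\ell)$ and $z_\ell\in\mathrm{In}(z_{\ell+1})$ for all $\ell$.

**Lemma 18.** There is a tour of total weight at least $2BK$ if and only if there is a colorful cycle.

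*Proof.* In a step with $g=s$, the two conditions together say that $\mathrm{head}(x)=\mathrm{tail}(y)$, since $\tau_{\ell+1}=-\tau_\ell$.

Consider a step from $x$ to $y$ with $g<s$. Let the edges of $x$ and $y$ have the keys $(f,U)$ and $(f',U')$ in layer $\ell$, where $f,f'$ are single digits. Their keys in layer $\ell+1$ are $(U,f)$ and $(U',f')$. The two conditions read
$$\tau_\ell\cdot(f,U)\le\tau_\ell\cdot(f',U'),\qquad\tau_\ell\cdot(U',f')\le\tau_\ell\cdot(U,f).$$
The first shows that the *slack*
$$\tau_\ell(f'-f)=\tau_\ell\big(\mathrm{last}(y)-\mathrm{first}(x)\big)$$
is nonnegative. If the slack is zero, the two conditions give $U=U'$, so $x$ and $y$ represent the same edge. Conversely, two nodes of the same edge satisfy both conditions with zero slack.

The weight of a tour is $2BK$ minus the sum of its slacks. It reaches $2BK$ exactly when the tour uses a single edge from each $E_c$, and these edges then form a colorful cycle. Every colorful cycle gives such a tour. ∎

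### 5.3 The walls

The point sets constructed below may contain collinear triples, which we remove at the end. Call a subset $S$ of a point set *clean* if no point of the set lies in the interior of a triangle spanned by $S$. When there are no collinear triples, the clean sets of size at least 3 are exactly the vertex sets of holes.

We use the following fact twice.

**Remark 19.** Suppose that $(a,b,c)$ is clockwise and that $z$ is strictly to the left of both directed lines $ab$ and $bc$. Then $b$ is in the interior of the triangle $acz$, because $(a,c,b)$, $(c,z,b)$ and $(z,a,b)$ are all counterclockwise. The mirror statement holds as well.

Let $d$ be the least integer with $2^d>2m+1$, and let $\rho=2^{d+3}$. For $0\le a<2^d$ with binary digits $a_0,\dots,a_{d-1}$ (least significant first), put
$$H(a)=\sum_{j=0}^{d-1}a_j\rho^{-j}.$$
For $0\le\ell<K$, *wall* $\ell$ consists of the *base points*
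$$b_{\ell,a}=(\ell,\ell^2)+\eta\,a\,(1,2\ell)+\eta^2H(a)\,(0,1),\qquad0\le a<2^d,$$
ordered by $a$. For sufficiently small $\eta>0$ we have:

- **(W1)** If $b$ precedes $b'$ in one wall and $z$ is in another wall, then $(b,b',z)$ is counterclockwise.
- **(W2)** Points from three different walls, listed in the cyclic order of the walls, are counterclockwise.

For (W1), take $b=b_{\ell,a}$, $b'=b_{\ell,a'}$ and $z$ in wall $\ell'$. The orientation determinant is a polynomial in $\eta$ with lowest term $\eta(a'-a)(\ell'-\ell)^2>0$. Property (W2) holds because the points $(\ell,\ell^2)$ lie on a parabola.

A *class* is a set of points of one wall whose indices have prescribed digits $a_0,\dots,a_{j-1}$, for some $0\le j\le d$. If $j<d$, the class splits into its *low half* ($a_j=0$) and its *high half* ($a_j=1$). The points of the two halves alternate along the wall.

A point $z$ is *above* a class if $(b,b',z)$ is counterclockwise whenever $b$ precedes $b'$ in the class. It is *below* the class if all these triples are clockwise. By (W1), every point of another wall is above the whole wall.

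**Lemma 20.** Let $S^\circ$ be a clean subset of the base points.

1. If $S^\circ$ meets at least two walls, then in each wall it has at most $d+1$ points, and at most one of them has an even index.
2. If $S^\circ$ lies in one wall, then $|S^\circ|\le2(d+1)$.

*Proof.* We first check that each point of a high half is above the corresponding low half, and each point of the low half is below the high half. A wall is an orientation-preserving affine image of the points $(a,H(a))$, so we may work with these.

In a class with $j$ prescribed digits, subtract the common part of $H$ and multiply by $\rho^j$. The low points now have heights in $[0,2/\rho]$, and the high points in $[1,1+2/\rho]$. A line through two points of one half has slope at most $2/\rho$ in absolute value. Along the wall its height therefore changes by less than $2^{d+1}/\rho=1/4$. This proves the claim.

Now suppose that some $z\in S^\circ$ is above a class. Between any two low points $b,b'$ of the class there is a high point $b''$, and $(b,b'',b')$ is clockwise by the claim. By Remark 19, $b''$ is inside the triangle $bb'z$. So $S^\circ$ has at most one point in the low half. Repeating the argument in the high half shows that $S^\circ$ has at most $d+1$ points in the class. The same bound follows symmetrically if $z$ is below the class.

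Part 1 is the case in which the class is a whole wall. For part 2, assume $|S^\circ|\ge2$ and take the smallest class containing $S^\circ$. Both halves meet $S^\circ$, so the bound applies to each half. ∎

### 5.4 The corners

We identify the $i$-th node of layer $\ell$ with the base point $b_{\ell,2i}$. Let $z$ be a node of layer $\ell$.

Since $\mathrm{In}(z)$ is a prefix of layer $\ell-1$, some odd-indexed point $g^-$ of wall $\ell-1$ is preceded by exactly the nodes of $\mathrm{In}(z)$. Likewise, some odd-indexed point $g^+$ of wall $\ell+1$ is followed by exactly the nodes of $\mathrm{Out}(z)$. The *entry line* of $z$ is directed from $g^-$ to $z$, and the *exit line* from $z$ to $g^+$. Property (W1) gives:

- **(L1)** A node of wall $\ell-1$ is strictly left of the entry line if it belongs to $\mathrm{In}(z)$, and strictly right otherwise. A node of wall $\ell+1$ is strictly left of the exit line if it belongs to $\mathrm{Out}(z)$, and strictly right otherwise.
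- **(L2)** The base points preceding $z$ in wall $\ell$ are strictly right of the entry line. Those following $z$ are strictly right of the exit line.

We use local coordinates, in which $(X,Y)$ denotes the point $z+X(g^--z)+Y(g^+-z)$. By (W2), $(g^-,z,g^+)$ is counterclockwise. So the left side of the entry line is $Y>0$, and the left side of the exit line is $X>0$.

Let $M=K(4B+d+1)+3$, and let $\zeta>0$ be sufficiently small once $\eta$ is fixed. We replace $z$ by a *corner* made of two arms:

- the *entry arm*, consisting of the points $(\zeta j,\ \zeta^2/j)$ for $j=1,\dots,M+w(z)$;
- the *exit arm*, consisting of the points $(\zeta^2/j,\ \zeta j)$ for $j=1,\dots,M$.

All these points lie on one branch of the hyperbola $XY=\zeta^3$.

The *cluster* of a node is its corner. The cluster of any other base point is that point alone. Let $Q$ be the union of all clusters.

For $S\subseteq Q$, let $S^\circ$ be the set of base points whose clusters meet $S$. As $\zeta$ is small, any three non-collinear base points pass their orientation on to the points of their clusters. Hence, if $S$ is clean in $Q$, then $S^\circ$ is clean among the base points.

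We call an arm *active* if $S$ contains at least three of its points.

**Lemma 21.** Let $S\subseteq Q$ be clean. If the entry arm of $z$ is active, then no point of $S^\circ$ is strictly right of the entry line of $z$. The same holds for the exit arm and the exit line.

*Proof.* The line through the points numbered $j$ and $j'$ on the entry arm has the equation
$$Y=\zeta^2\Big(\frac1j+\frac1{j'}\Big)-\frac{\zeta X}{jj'}.$$
It tends to the entry line $Y=0$ as $\zeta\to0$.

Let $a,b,c\in S$ lie on the arm, in order of increasing $X$. In the $(X,Y)$-plane, $b$ is below the segment $ac$. Suppose that the base point of some $y\in S$ has $Y<0$. For small $\zeta$, the point $y$ is below both lines $ab$ and $bc$. By Remark 19, $b$ is inside the triangle $acy$, a contradiction. For the exit arm, exchange $X$ and $Y$. ∎

By (L2), an active entry arm can belong only to the first point of $S^\circ$ in its wall, and an active exit arm only to the last.

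### 5.5 Large holes and heavy tours

Put $T=K(2M+2B)$.

**Lemma 22.** If $Q$ has a clean subset $S$ with $|S|\ge T$, then there is a tour of weight at least $2BK$.

*Proof.* Suppose first that $S^\circ$ lies in one wall. It has at most $2(d+1)$ points, by Lemma 20. At most one entry arm and one exit arm are active, and every other arm contributes at most two points. Hence
$$|S|\le(M+4B)+M+8(d+1)\le10M<T,$$
a contradiction.

So $S^\circ$ meets at least two walls. By Lemma 20, in each wall $S$ uses points of at most one corner, and at most $d+1$ other points. A wall thus contributes at most $2M+4B+d+1$ points. If it has no corner with both arms active, it contributes at most $M+4B+d+3$. The existence of such a wall would give
$$|S|\le K(2M+4B+d+1)-M+2=2MK-1<T.$$

Therefore every wall $\ell$ has a node $z_\ell$ with both arms active. This node is both the first and the last point of $S^\circ$ in its wall, so it is the only one. By Lemma 21 and (L1), the nodes $z_\ell$ form a tour. Finally, $T\le|S|\le2MK+\sum_\ell w(z_\ell)$, so the tour has weight at least $2BK$. ∎

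**Lemma 23.** Let $S$ be the union of the corners of a tour $z_0,\dots,z_{K-1}$. Then no point $x\in Q$ lies in the convex hull of $S\setminus\{x\}$.

*Proof.* First let $x\in S$ belong to the corner of $z_\ell$ and have local coordinates $(X_0,Y_0)$. Every other node of the tour is strictly left of both lines of $z_\ell$, by (W2) and (L1). It thus has two positive local coordinates. For small $\zeta$, all points of the other corners of the tour satisfy $X>X_0$ and $Y>Y_0$.

Consider the function $X/X_0+Y/Y_0$. It equals 2 at $x$ and exceeds 2 on those other corners. By the inequality of arithmetic and geometric means, it also exceeds 2 on the rest of the hyperbola branch. So it separates $x$ from $S\setminus\{x\}$.

Now let $x\notin S$ belong to the cluster of a base point $b\ne z_\ell$ of wall $\ell$. By (W2), the nodes of the tour form a convex polygon in counterclockwise order. By (W1), $b$ is strictly right of the line $z_\ell z_{\ell+1}$ if it follows $z_\ell$, and strictly right of the line $z_{\ell-1}z_\ell$ if it precedes $z_\ell$. For small $\zeta$, a parallel to that line separates $x$ from $S$. ∎

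*Proof of Theorem 8.* We remove collinear triples by the perturbation of [13]: number the points of $Q$, and move the $i$-th one by $\xi\,(i,i^2)$. Each orientation determinant becomes a polynomial in $\xi$ whose quadratic coefficient is a nonzero Vandermonde determinant. For small $\xi>0$, the resulting set $P$ therefore has no collinear triple, and every non-collinear triple of $Q$ keeps its orientation.

A hole of $P$ comes from a clean subset of $Q$. So, by Lemmas 22 and 18, a hole with at least $T$ vertices implies a colorful cycle.

Conversely, a colorful cycle gives a tour of weight $2BK$, whose corners form a set $S$ of $T$ points. By Lemma 23, no three of them are collinear in $Q$. Suppose that, in $P$, some point $x$ lies inside a triangle spanned by $S$. The three orientations expressing this cannot be reversed in $Q$, so there $x$ lies in the corresponding closed triangle. This contradicts Lemma 23. Hence $S$ is a hole of $P$.

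The set $P$ has $n=O(K2^dM)=O(m^{1+1/s})$ points. Appendix B shows that it can be built in $n\log^{O(1)}n$ time, with integer coordinates of $O(\log^2n)$ bits. Choose an odd $s\ge8/\varepsilon$. Then
$$(1+1/s)(2-\varepsilon)\le2-3\varepsilon/4,$$
so building and solving the instances for all $O(\log m)$ colorings takes $O(m^{2-\varepsilon/2})$ time. ∎

## 6 Final remarks and open problems related to holes

Under the $k$-Cycle Hypothesis, finding a hole with the most vertices takes $n^{2\pm o(1)}$ time. The logarithmic factors remain to be understood. One comes from the number of significant pairs and the other from the data structures, and we do not know whether $O(n^2)$ time is possible. Our lower bound concerns only the number of vertices, so it would also be good to have one for the area.

A second question is what happens without the emptiness condition. Theorem 5 and Lemma 12 both depend on visibility, and our method does not apply as it stands. Can a largest subset in convex position also be found in near-quadratic time?

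## A Computing the tangents

Here we prove Lemma 16.

**Significant pairs.** Fix $j$ and a multiple $\mu\le n$ of $2^j$. The indices whose right window for this $j$ ends at $\mu$ are the positive $i$ with $\mu-2^j\le i<\mu$. We insert $v_\mu,v_{\mu-1},\dots$ into an upper convex hull kept on a stack, as in Graham's scan [15]. Just after $v_i$ is inserted, its neighbor on the hull is the top of $(i,\mu]$.

This takes $O(2^j)$ time for one $\mu$, and $O(n\log n)$ time for all $j$ and $\mu$. Left windows are symmetric. We then list the tangents and sort them by slope in $O(n\log^2n)$ time. Every comparison involving a number $\sigma\pm\delta$ is decided by $\sigma$, with ties broken by the sign of the $\delta$-term.

**Reaches.** The point $v_i$ is above the tangent $(q,\theta)$ exactly when $y_i-\theta x_i>y_q-\theta x_q$. Build a balanced binary tree on the indices, and store in each node the upper hull of its points. This takes $O(n\log n)$ time and space.

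Process the tangents by increasing $\theta$. In each node, the hull vertex maximizing $y-\theta x$ moves only to the left as $\theta$ grows. We keep a pointer to it and advance the pointer whenever we visit the node. All pointers together move $O(n\log n)$ times. Apart from these moves, we can test in constant time whether a node has a point above the current tangent.

To find $R(q,\theta)$, test from left to right the $O(\log n)$ nodes that partition $(q,n]$. In the first node that passes the test, descend to the leftmost point above the tangent. Left reaches are symmetric. Each tangent costs $O(\log n)$ tests, for a total of $O(n\log^2n)$ time. ∎

## B The size of the coordinates

Let $\Lambda=\lceil\log^2m\rceil$, and assume $m\ge K$, since smaller graphs have constant size. The numbers $H(a)$ are rationals of $O(\Lambda)$ bits. The construction has three small parameters, $\eta$, $\zeta$ and $\xi$, chosen in this order.

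Every requirement placed on one of these parameters has the same form: a nonzero polynomial of bounded degree in the parameter must have the sign of its lowest nonzero coefficient. The coefficients arise from previously fixed numbers by a bounded number of arithmetic operations, so they are rationals of $O(\Lambda)$ bits.

Suppose that a polynomial has degree at most $\Delta$ and that its nonzero coefficients have absolute values in $[2^{-N},2^N]$. Then its lowest term outweighs all the others at every positive argument below $2^{-2N}/\Delta$. We may therefore set each parameter in turn to $2^{-C\Lambda}$, where $C$ is a sufficiently large constant for that parameter. No search is needed, and each point is computed in $\log^{O(1)}m$ time.

The resulting coordinates are rationals of $O(\Lambda)$ bits, and every orientation determinant has absolute value at least $2^{-O(\Lambda)}$. Rounding the coordinates to multiples of $2^{-C'\Lambda}$, for a sufficiently large constant $C'$, thus changes no orientation. After scaling, they are integers of $O(\Lambda)=O(\log^2n)$ bits.
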